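\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\PP{{\mathbb P}}
\newcommand{\ra}{\rightarrow}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\BOX}{\hfill\rule{2mm}{2mm}\bigskip}
\newcommand{\PF}{\noindent{\bf Proof:} }

\newtheorem{lemma}{LEMMA}[section]
\newtheorem{theorem}[lemma]{THEOREM}
\newtheorem{prop}[lemma]{PROPOSITION}
\newtheorem{cor}[lemma]{COROLLARY}
\newtheorem{definition}[lemma]{DEFINITION}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Buzzard--Lu Classification of Surfaces
Dominable by $\CC^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A holomorphic map between complex surfaces is {\it dominating} if it has
rank two somewhere, and a surface is {\it dominable} if it receives a
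dominating map from $\CC^2$. An {\it entire curve} is a holomorphic image
of $\CC$. Buzzard and Lu \cite{BL} determined the dominable projective
surfaces $X$ under the following proviso.
\begin{itemize}
\item[$(*)$] If $X$ is bimeromorphic to a K3 surface, then that K3 surface
is elliptic or Kummer.
\end{itemize}
The purpose of this paper is to give a short proof of their two main
theorems. We write $\kappa$ for the Kodaira dimension and $q$ for the
irregularity. A group is {\it virtually abelian of rank $r$} if it
contains $\ZZ^r$ with finite index.

\begin{theorem}\label{thm:1}
A projective surface which satisfies $(*)$ and has $\kappa<2$ is dominable
exactly when it contains a Zariski dense entire curve.
\end{theorem}

\begin{theorem}\label{thm:2}
A projective surface $X$ satisfying $(*)$ is dominable exactly when
$\kappa(X)<2$ and $\pi_1(X)$ is virtually abelian. The rank is then $0$,
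$2$ or $4$. For $\kappa(X)=-\infty$, dominability is equivalent to
$q(X)\leq 1$. For $\kappa(X)=0$ it always holds; this includes all surfaces
birational to an elliptic or Kummer K3 surface.
\end{theorem}

In the arXiv version of \cite{BL}, the K3 hypothesis of theorem 1.1 is
reversed by a slip. The introduction and section 4.3 of that paper show
that $(*)$ is meant, and the result is quoted in this form in, for example,
\cite{WZ}.

\smallskip

The proof in \cite{BL} has three substantial parts. Elliptic surfaces are
dominated by means of Kodaira's Jacobian fibration and a Cousin problem.
Their fundamental groups are found through a study of monodromy, vanishing
cycles and Kleinian groups. Blown-up tori and Kummer surfaces are treated
with Arakelian's approximation theorem and the tame sets of Rosay and Rudin
\cite{RR}. We replace each part by a short computation.

\begin{itemize}
\item An elliptic surface with non-hyperbolic orbifold base, once pulled
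back to $\CC$, has a complete vertical vector field with flow $\phi$ and a
$C^\infty$ section $\sigma$. The map
$$(z,w)\mapsto \phi_{w+u(z)}(\sigma(z))$$
is holomorphic and dominating as soon as $u$ solves one scalar
$\bar\partial$-equation in the plane.
\item Up to finite index, the fundamental group of such a surface has a
single commutator to control. The defining relation in the fundamental
group of a hyperplane section shows that it has finite order.
\item For tori, the explicit automorphism
$$(z,w)\mapsto \bigl(z,\ 6(w-i/2)\exp(\cosh 2\pi z-z^2)\bigr)$$
takes the place of approximation theory and of tame sets.
\end{itemize}
Apart from basic topology and function theory, the proof uses only the four
classical results listed in section 2. It uses no result of \cite{BL}.

\smallskip

Several ideas come from earlier work. The division into cases and the
interpolation device of lemma~\ref{lem:avoid} are from \cite{BL}. So is the
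plan of confining a lattice to parallel strips and then multiplying one
coordinate by an exponential; Buzzard \cite{Bu} extended the results on
tori to all dimensions. Our contribution there is the closed formula. The
removal of multiple fibers by a finite unramified covering is used as in
Campana's account of special surfaces \cite[6.C]{Ca}. Flows of vertical
vector fields are a standard tool, and An, Du, Guo, Wang and Xie \cite{An}
use them to dominate torus fibrations on which a holomorphic section is
given. The nearest precedent we know for our use of $\sigma$ is the theorem
of Bogomolov, D\'eev and Verbitsky \cite{BDV} that a smooth section of a
Lagrangian fibration becomes holomorphic after a degenerate twistor
deformation; see also \cite{AR}. Over $\CC$ one can move the section
and keep the complex structure.

Parts of the theorems also follow from much deeper results, such as
Gromov's Oka principle \cite{Gr} and the recently announced solution of
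Campana's abelianity conjecture \cite{OA2}. The preprint \cite{OA1}
announces that every K3 surface is Oka, hence dominable. We use none of
these. We do not treat the K3 surfaces excluded by $(*)$, nor the
non-compact surfaces of \cite[section 5]{BL}.

\smallskip

Section 2 contains the background and three elementary lemmas. Section 3
treats ruled and elliptic surfaces. Section 4 treats tori and Kummer
surfaces and completes the proof. Section 5, which is not needed for the
main theorems, obtains by the same arguments the extensions in \cite{BL} to
non-projective surfaces and to tori with small balls removed.

\section{Classical results on surfaces}

Curves and surfaces are connected complex manifolds, and discrete sets are
understood to be closed. A {\it fibration} is a proper surjective
holomorphic map $f:X\ra C$ from a surface to a curve with connected fibers.
Its critical values form a discrete set, off which it is a $C^\infty$ fiber
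bundle by Ehresmann's theorem. The {\it multiplicity} $m_s$ of the fiber
$X_s$ is the greatest common divisor of the multiplicities of its
components. The fibration is {\it elliptic} if its general fiber has genus
one, and {\it relatively minimal} if no fiber contains a $(-1)$-curve.
Every compact elliptic surface is an iterated blow-up of a relatively
minimal one, and blowing up does not change $\kappa$, $q$ or $\pi_1$.

\begin{itemize}
\item[(A)] {\it Classification} \cite[VI.1, VIII.17]{BHPV}. Let $X$ be
projective. If $\kappa=-\infty$, then $X$ is birational to $C\times\PP^1$
with $C$ of genus $q$, and $X$ fibers over $C$ when $q>0$. If $\kappa=0$,
then $X$ is an iterated blow-up of an abelian, K3, bielliptic or Enriques
surface. The last two types are elliptic, and have finite unramified
coverings which are abelian and K3 respectively. If $\kappa=1$, then $X$ is
elliptic.

\item[(B)] {\it General type} \cite{KO}. A projective surface with
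$\kappa=2$ is not dominable.

\item[(C)] {\it Kodaira's list of fibers and canonical bundle formula}
\cite[V.7, V.12]{BHPV}. Let $f:X\ra C$ be a relatively minimal elliptic
fibration. A fiber with $m_s=1$ has a component of multiplicity one, and if
it is singular its fundamental group is trivial or $\ZZ$. If $X$ is
compact, then
$$K_X=f^*L\otimes{\cal O}\Bigl(\sum_s (m_s-1)\,\frac{X_s}{m_s}\Bigr)$$
for a line bundle $L$ on $C$ of degree
$\chi({\cal O}_X)-2\chi({\cal O}_C)$.

\item[(D)] {\it Branched coverings} \cite{BN,Fo,Ch}. Let $C$ be a compact
curve and let $m_s$, $s\in C$, be positive integers, almost all equal to
$1$. Unless $C=\PP^1$ and just one or two of the $m_s$ exceed $1$, there is
a finite map from a compact curve onto $C$ whose ramification index at
every point over $s$ is $m_s$.
\end{itemize}

We also need two facts of one variable \cite[Ch.~I]{Ho}. Given a discrete
subset of $\CC$, there is an entire function with prescribed values on it,
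and another which vanishes exactly on it. The equation
$\partial u/\partial\bar z=\lambda$ has a $C^\infty$ solution on $\CC$ for
every $C^\infty$ function $\lambda$.

The only obstruction to dominability when $\kappa<2$ will be the following.

\begin{definition}
A compact surface has {\rm property H} if one of its finite unramified
coverings fibers over a curve of genus at least two.
\end{definition}

Property H passes to blow-ups, by pulling back the covering.

\begin{lemma}\label{lem:H}
Let $X$ be a compact surface.
\begin{itemize}
\item[\rm (a)] If $X$ is dominable, it contains a Zariski dense entire
curve.
\item[\rm (b)] If $X$ has property H, it contains no such curve, and
$\pi_1(X)$ is not virtually abelian.
\end{itemize}
\end{lemma}

\PF (a) By interpolation there is a holomorphic map $\CC\ra\CC^2$ sending
$\ZZ$ onto a dense set. Its composition with a dominating map has an image
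whose closure contains an open set.

(b) Let $X'\ra X$ be the covering and $X'\ra C'$ the fibration. An entire
curve lifts to $X'$, and the lift lies in a fiber because $C'$ is
hyperbolic. The finite index subgroup $\pi_1(X')$ maps onto $\pi_1(C')$,
hence onto a free group of rank two. \BOX

\begin{lemma}\label{lem:avoid}
If $E\subset\CC^2$ is countable and its projection to one of the coordinate
axes is discrete, then $\CC^2$ has a dominating self-map omitting $E$.
\end{lemma}

\PF Say the first projection $D$ is discrete. Choose an entire function $a$
with $(z,a(z))\notin E$ for all $z\in D$, and an entire function $b$ with
zero set $D$. The map $(z,w)\mapsto(z,a(z)+b(z)w)$ works. \BOX

\begin{lemma}\label{lem:bir}
Let $X$ be a compact surface such that $X\setminus T$ is dominable for
every finite set $T$. If there is a dominant meromorphic map from $X$ to a
compact surface $Z$, then $Z$ is dominable. This applies in particular when
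$Z$ is bimeromorphic to $X$.
\end{lemma}

\PF The meromorphic map is holomorphic off a finite set. A dominating map
has rank two on a dense open set, so a composition of such maps is
dominating. \BOX

\section{Ruled and elliptic surfaces}

\subsection{Surfaces with $\kappa=-\infty$}

\begin{prop}\label{prop:ruled}
Let $X$ be projective with $\kappa(X)=-\infty$. If $q(X)\geq2$, then $X$
has property H. Otherwise $X$ is dominable and $\pi_1(X)$ is trivial or
$\ZZ^2$.
\end{prop}

\PF The first assertion is contained in (A). If $q\leq1$, then $X$ is
birational to $C\times\PP^1$ with $C$ rational or elliptic, and
$\pi_1(X)=\pi_1(C)$. Take a non-constant holomorphic map $p:\CC\ra C$.
Under $(z,w)\mapsto(p(z),w)$, the preimage of a finite subset of
$C\times\PP^1$ is countable with discrete first projection. Now apply
lemmas \ref{lem:avoid} and \ref{lem:bir}. \BOX

\subsection{Fibrations over the complex line}

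In this subsection $g:Y\ra\CC$ is a fibration such that every fiber
contains a point where $dg\neq0$. Let $\Sigma$ be its set of critical
values.

\begin{lemma}\label{lem:section}
The map $g$ has a $C^\infty$ section $\sigma:\CC\ra Y$.
\end{lemma}

\PF Since $\Sigma$ is countable, there is a point of $\CC$ from which the
points of $\Sigma$ have distinct positive distances. These distances form a
discrete set. Rotate each circle about that point through a suitable angle
depending smoothly on the radius, and equal to zero for small radii. This
gives global $C^\infty$ coordinates $(x,y)$ on $\CC$ in which $\Sigma$ lies
on the axis $y=0$.

By hypothesis $g$ has a local section near each point of $\Sigma$. Over
each interval of the axis complementary to $\Sigma$, it is a trivial bundle
with connected fiber. So the local sections can be joined to a smooth
section $\sigma_0$ over the axis, with values in $Y^\circ=\{dg\neq0\}$.

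By a partition of unity, lift $\partial/\partial y$ to a smooth vector
field on $Y^\circ$. Its integral curve through $\sigma_0(x)$ exists for
small times. It then exists for all times, because over the half-planes
$y>0$ and $y<0$ the map $g$ is proper and has no critical points. Let
$\sigma(x,y)$ be the point reached at time $y$. \BOX

\begin{prop}\label{prop:flow}
If $Y$ carries a nowhere vanishing holomorphic $2$-form $\omega$, then
there is a locally biholomorphic map $F:\CC^2\ra Y$ with $g(F(z,w))=z$.
\end{prop}

\PF Define a holomorphic vector field $v$ by $\omega(v,\cdot)=dg$. Then
$dg(v)=0$, and $v$ spans $\ker dg$ wherever $dg\neq0$. The trajectories of
$v$ stay in the compact fibers of $g$, so $v$ generates a holomorphic
action $(\phi_w)_{w\in\CC}$ which preserves $g$ and $v$.

For a smooth map into $Y$, a subscript $\bar z$ will denote the tangent
vector obtained by applying $\partial/\partial\bar z$ to its components in
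a holomorphic chart. Let $\sigma$ be given by lemma~\ref{lem:section}.
Differentiating $g(\sigma(z))=z$ shows that $dg\neq0$ along $\sigma$ and
that $dg(\sigma_{\bar z})=0$. Hence
$$\sigma_{\bar z}=\lambda(z)\,v(\sigma(z))$$
for a smooth function $\lambda$ on $\CC$. Solve $u_{\bar z}=-\lambda$ and
put
$$F(z,w)=\phi_{w+u(z)}(\sigma(z)).$$
This map is smooth, is holomorphic in $w$, and satisfies $g\circ F=z$. By
the chain rule,
$$F_{\bar z}=u_{\bar z}\,v(F)+d\phi_{w+u}(\sigma_{\bar z})
=(u_{\bar z}+\lambda)\,v(F)=0,$$
so $F$ is holomorphic. Finally $\omega(F_w,F_z)=\omega(v,F_z)=dg(F_z)=1$,
so $F$ has rank two everywhere. \BOX

\subsection{Compact elliptic surfaces}\label{sec:elliptic}

Let $f:X\ra C$ be a relatively minimal elliptic fibration with $X$ compact.
Call a non-constant holomorphic map of curves $\alpha:B\ra C$ {\it adapted}
if its ramification index at each $b\in B$ is $m_{\alpha(b)}$. For such a
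map let $X_B$ be the normalization of $X\times_CB$.

We recall the local picture. Near a point of $X_s$ and a point of
$\alpha^{-1}(s)$, we may write $f=h^m$ and $\alpha=t^m$, where $m=m_s$, $h$
is a local equation of $X_s/m$, and $t$ is a coordinate on $B$. The fiber
product is the union of the $m$ graphs $t=\zeta h$, $\zeta^m=1$, and
normalization separates them. Thus $X_B$ is smooth, $X_B\ra X$ is locally
biholomorphic, and $X_s/m_s$ pulls back to the sum of the fibers over
$\alpha^{-1}(s)$. It follows that the elliptic fibration $X_B\ra B$ has no
multiple fibers, and, by (C), that
\begin{equation}\label{eq:K}
K_{X_B}\ \mbox{is the pullback of a line bundle on}\ B.
\end{equation}
In particular this fibration is relatively minimal. When $B$ is compact,
$X_B\ra X$ is a finite unramified covering.

\begin{lemma}\label{lem:base}
Suppose $X$ does not have property H. Then there is an adapted map
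$B\ra C$, with $B=\CC/\Gamma$ isomorphic to $\CC^*$ or to an elliptic
curve, such that the image of $\pi_1(X_B)$ has finite index in $\pi_1(X)$.
\end{lemma}

\PF If $C=\PP^1$ and there are at most two multiple fibers, take for $B$ a
copy of $\CC^*$ in $C$ over which there are none. Otherwise (D) gives an
adapted map from a compact curve, of genus at most one since property H
fails. Take this curve for $B$, after deleting two points if it is
rational. In each case $X_B$ is Zariski open in a finite unramified
covering of $X$, so $\pi_1(X_B)$ maps onto the fundamental group of that
covering. \BOX

\begin{theorem}\label{thm:elliptic}
If $X$ does not have property H, then $X\setminus T$ is dominable for every
finite set $T$.
\end{theorem}

\PF The composition $p:\CC\ra B\ra C$ is adapted. Let $g:Y=X_\CC\ra\CC$ be
the resulting fibration. By (C), each fiber has a component of multiplicity
one, hence a point where $dg\neq0$. Line bundles on $\CC$ are trivial, so
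$K_Y$ is trivial by (\ref{eq:K}). Proposition~\ref{prop:flow} now gives a
locally biholomorphic map $\CC^2\ra Y\ra X$. The preimage of $T$ is
countable, and its first projection lies in the discrete set
$p^{-1}(f(T))$. Apply lemma~\ref{lem:avoid}. \BOX

\subsection{The fundamental group}

\begin{theorem}\label{thm:pi}
Let $X$ be as in section~\ref{sec:elliptic}. If $X$ is projective and does
not have property H, then $\pi_1(X)$ is virtually abelian of rank at most
$4$.
\end{theorem}

\PF Keep the notation above. By lemma~\ref{lem:base} it is enough to prove
the assertion for $G=\pi_1(X_B)$. Since $Y\ra X_B$ is a Galois covering
with group $\Gamma$, there is an exact sequence
$$1\ra N\ra G\ra\Gamma\ra1,\qquad N=\pi_1(Y).$$

{\it Step 1: $N$ is a quotient of $\ZZ^2$, and is cyclic if $g$ has a
singular fiber.} Over $\CC\setminus\Sigma$, the map $g$ is a bundle with
the section $\sigma$ of lemma~\ref{lem:section}. The fundamental group of
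this bundle is generated by loops in one smooth fiber and loops in the
section, and it maps onto $N$. Loops in the section are contractible in
$Y$, because $\sigma$ is defined on all of $\CC$. So $\pi_1(Y_z)\ra N$ is
onto for every smooth fiber $Y_z$. A singular fiber is a deformation
retract of a neighborhood, which contains smooth fibers, so its fundamental
group also maps onto $N$. That group is cyclic by (C).

\smallskip

{\it Step 2: we may assume that $N$ is central.} Conjugation gives an
action of $\Gamma$ on $N=H_1(Y,\ZZ)$, namely the action by covering
transformations. We claim that its image is finite. This is clear if $N$ is
cyclic. Otherwise all fibers are smooth, and $N=H_1(Y_z,\ZZ)\cong\ZZ^2$ for
every $z$. The period ratio of $Y_z$ in a fixed oriented basis of $N$ is an
entire function with values in the upper half-plane, hence a constant
$\tau$. Each $\gamma\in\Gamma$ maps $Y_0$ biholomorphically to $Y_\gamma$,
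so it acts on $N$ through the stabilizer of $\tau$ in ${\rm SL}(2,\ZZ)$,
which is finite. This proves the claim. Now replace $\Gamma$ by the kernel
of the action, and $B$, $X_B$, $G$ accordingly.

\smallskip

{\it Step 3: the commutator.} If $\Gamma\cong\ZZ$, then $G$ is abelian of
rank at most $3$. So let $\Gamma\cong\ZZ^2$, and write $\bar x\in\ZZ^2$ for
the image of $x\in G$. As $N$ is central and $\Gamma$ is abelian, the
commutator is an alternating bilinear function of these images. Hence there
is $c\in N$ with
$$[x,y]=c^{\,\det(\bar x,\bar y)}\qquad(x,y\in G).$$
The surface $X_B$ is a finite covering of $X$, so it is projective. A
smooth hyperplane section $M$ maps to $B$ with some degree $d>0$. Let
$a_j,b_j\in G$ be the images of standard generators of $\pi_1(M)$.
Integrating the pullback of the unit area form of $B\cong\RR^2/\ZZ^2$ over
$M$, by Riemann's bilinear formula, gives
$\sum_j\det(\bar a_j,\bar b_j)=\pm d$. Therefore
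$$1=\prod_j[a_j,b_j]=c^{\pm d}.$$
It follows that the preimage of $d\Gamma$ in $G$ is abelian. It has finite
index, and it is finitely generated of rank at most $4$. \BOX

\section{The remaining projective surfaces}

\subsection{Tori}

Let $\Lambda\subset\CC^2$ be a lattice of rank four and let $Q\subset\CC^2$
be finite.

\begin{lemma}\label{lem:coord}
There are complex linear coordinates $(z,w)$ such that, at every point of
$\Lambda+Q$, both $\im z$ and $\im w$ are within $1/12$ of an integer.
\end{lemma}

\PF The map $\ell\mapsto\im\ell$ identifies complex linear forms on $\CC^2$
with real linear forms. So the forms $\ell$ with
$\im\ell(\Lambda)\subset\ZZ$ span the dual space, and we can choose a
complex basis $\ell_1,\ell_2$ among them. By Dirichlet's pigeonhole
argument there is an integer $n\geq1$ such that the finitely many numbers
$n\im\ell_j(x)$, $x\in Q$, are all within $1/12$ of integers. Take
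$z=n\ell_1$ and $w=n\ell_2$. \BOX

In these coordinates $\Lambda+Q$ lies in $S\times S$, where
$$S=\{z\in\CC:\ {\rm dist}(\im z,\ZZ)\leq1/6\}.$$

\begin{lemma}\label{lem:psi}
The automorphism
$$\Psi(z,w)=\bigl(z,\ 6(w-i/2)\exp(\cosh2\pi z-z^2)\bigr)$$
of $\CC^2$ maps $S\times S$ into $\{|w|\geq2\exp(|z|^2)\}$.
\end{lemma}

\PF For $w\in S$ we have $|w-i/2|\geq1/3$. For $z=x+iy\in S$ we have
$\cos2\pi y\geq1/2$. Since $\cosh2\pi x\geq2\pi^2x^2$, this gives
\begin{align*}
\re(\cosh2\pi z-z^2)&=\cosh(2\pi x)\cos(2\pi y)-x^2+y^2\\
&\geq(\pi^2-1)x^2+y^2\ \geq\ |z|^2,
\end{align*}
as required. \BOX

\begin{theorem}\label{thm:torus}
If $A$ is a compact complex $2$-torus and $T\subset A$ is finite, then
$A\setminus T$ is dominable.
\end{theorem}

\PF Write $A=\CC^2/\Lambda$, and let $\Lambda+Q$ be the preimage of $T$.
The set $E=\Psi(\Lambda+Q)$ is discrete. By lemma~\ref{lem:psi}, a bound on
$|w|$ implies a bound on $|z|$ on $E$, so only finitely many points of $E$
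satisfy it. The second projection of $E$ is therefore discrete, and
lemma~\ref{lem:avoid} gives a dominating map omitting $E$. Follow it by
$\Psi^{-1}$ and the quotient map to $A$. \BOX

\subsection{Kummer surfaces}

A Kummer surface is the minimal resolution of $A/\{\pm1\}$ for a torus $A$,
so it receives a dominant meromorphic map from $A$.
Theorem~\ref{thm:torus} and lemma~\ref{lem:bir} give:

\begin{cor}\label{cor:kummer}
Every compact surface bimeromorphic to a torus or to a Kummer surface is
dominable.
\end{cor}

\subsection{Proof of theorems \ref{thm:1} and \ref{thm:2}}\label{sec:proof}

By (B) we may assume $\kappa(X)<2$. We claim that one of the following
holds.
\begin{itemize}
\item[(i)] $X$ has property H.
\item[(ii)] $X$ is dominable, and $\pi_1(X)$ is virtually abelian of rank
at most $4$.
\end{itemize}
By (A) and $(*)$ there are three cases. If $\kappa=-\infty$, use
proposition~\ref{prop:ruled}. If $X$ is elliptic, apply theorems
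\ref{thm:elliptic} and \ref{thm:pi} to a relatively minimal model, and then
lemma~\ref{lem:bir}. If $X$ is birational to an abelian or Kummer surface,
use corollary~\ref{cor:kummer}; here $\pi_1(X)$ is $\ZZ^4$ or trivial.

Consider the three conditions: $X$ is dominable, $X$ contains a Zariski
dense entire curve, and $\pi_1(X)$ is virtually abelian. By
lemma~\ref{lem:H}, they all fail in case (i) and all hold in case (ii). So
they are equivalent.

The rank in (ii) is the first Betti number of a finite covering of $X$,
which is projective, so the rank is even. The assertion for
$\kappa=-\infty$ follows from proposition~\ref{prop:ruled}. If $\kappa=0$,
then $\pi_1(X)$ is virtually abelian by (A), and so $X$ is dominable. \BOX

\section{Two extensions}

\subsection{Non-projective surfaces}

The next statement combines the two theorems of \cite[section 4.3]{BL}.
Here $a(X)$ is the algebraic dimension, and Kodaira surfaces may be primary
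or secondary.

\begin{theorem}
Let $X$ be a compact surface satisfying $(*)$, with $a(X)\neq0$ or
$\kappa(X)\neq-\infty$. If $\kappa(X)<2$, then $X$ is dominable exactly
when it contains a Zariski dense entire curve. If $X$ is not bimeromorphic
to a Kodaira surface, then $X$ is dominable exactly when $\kappa(X)<2$ and
$\pi_1(X)$ is virtually abelian, and the rank is then at most $4$.
\end{theorem}

\PF We use the following further facts \cite[IV.3, VI]{BHPV}. A
non-projective surface with $a\neq0$ or $\kappa\neq-\infty$ is elliptic, or
is bimeromorphic to a torus or a K3 surface. A compact surface is K\"ahler
if and only if $b_1$ is even. A non-K\"ahler surface has $b_1=1$ if
$\kappa=-\infty$, and is bimeromorphic to a Kodaira surface if $\kappa=0$.

For elliptic surfaces, tori and Kummer surfaces, the proof of the
alternative in section~\ref{sec:proof} used projectivity only in step 3 of
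theorem~\ref{thm:pi}, to show that $c$ has finite order. This does not
affect dominability. So it remains to show that, if $X$ is relatively
minimal and $c$ has infinite order, then $X$ is bimeromorphic to a Kodaira
surface. In that case the abelianization $G/\langle c\rangle$ has rank
$$b_1(X_B)=1+{\rm rank}\,N\in\{2,3\}.$$

If $b_1(X_B)=2$, then $X_B$ is K\"ahler, so a fiber has non-zero real
homology class. By Poincar\'e duality, some map from a closed connected
oriented real surface $M$ to $X_B$ has non-zero degree over $B$. Step 3
applies to this $M$ and gives a contradiction.

Hence $b_1(X_B)=3$ and $N=\ZZ^2$. By step 1 there are no singular fibers,
so $X_B$ has Euler number zero. As $K_{X_B}^2=0$, Noether's formula gives
$\chi({\cal O}_{X_B})=0$. By (C), $K_{X_B}$ is the pullback of a line
bundle of degree zero on $B$. Thus $\kappa(X_B)\leq0$, and $b_1=3$ forces
$\kappa(X_B)=0$. Since $X_B$ is a finite unramified covering of $X$, the
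surface $X$ also is non-K\"ahler with $\kappa=0$. \BOX

\subsection{A torus minus small balls}

Lemma~\ref{lem:psi} also yields \cite[theorem 6.1]{BL}. We use the same
quadratic automorphism as that paper, and the theorem that the basin of an
attracting fixed point of an automorphism of $\CC^2$ is biholomorphic to
$\CC^2$ \cite[appendix]{RR}.

\begin{theorem}
Let $\Lambda$ be a discrete subgroup of $\CC^2$ and let $Q\subset\CC^2$ be
finite. There is an injective holomorphic map $\CC^2\ra\CC^2$ whose image
has positive distance from $\Lambda+Q$.
\end{theorem}

\PF Enlarge $\Lambda$ to a lattice of rank four and use the coordinates of
lemma~\ref{lem:coord}. Then $S\times S$ contains the bidisk of radius
$1/12$ about each point of $\Lambda+Q$.

The automorphism $P(z,w)=(w,w^2-z/2)$ has an attracting fixed point at the
origin. Let $\Omega\cong\CC^2$ be its basin. On the set
$W=\{|w|\geq\max(|z|,2)\}$ we have $|w^2-z/2|\geq\frac32|w|$. So
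$P(W)\subset W$, and $W$ is disjoint from $\Omega$. By
lemma~\ref{lem:psi}, $\Psi(S\times S)\subset W$. Hence
$\Psi^{-1}(\Omega)$ is a copy of $\CC^2$ disjoint from $S\times S$. \BOX

\end{document}
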